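# Floquet Resonances in Ultracold Collisions at Every Order and Amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scattering length modulated as $a(t)=\bar a(1+b\cos\omega t)$ produces an infinite series of resonances. Formulas for their positions and widths have been available only for $b\to0$ and $b\to1$. We prove that, for every order $m$ and every $0<b<1$, the time-averaged dimer binding energy equals $(m-\gamma_m)\hbar\omega_m$ with $0<\gamma_m<1/6$. Neither constant can be improved. We also express the range parameter of every resonance by one convergent series with explicit positive coefficients. This yields a closed formula for the width, whose relative error vanishes at low driving frequency uniformly in order and amplitude.

---

Ultracold gases owe much of their versatility to interactions that can be set from outside, usually by a static magnetic field near a Feshbach resonance [1]. An oscillating field adds two control parameters, its frequency and its amplitude. Smith showed that such a drive creates new resonances by coupling the colliding atoms to a weakly bound dimer [2]. Modulation-induced resonances have since been observed in $^6$Li up to third order [3] and brought to interference [4].

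The reference model for this effect is a contact interaction with a harmonically modulated scattering length. Sykes, Landa, and Petrov reduced it to a lattice problem and traced the resonance curves numerically [5]. Dauer, Pelster, and Eggert attributed the resonances to Floquet bound states and derived positions and widths for all orders [6]. The explicit formulas in both works concern two limits. Weak driving is treated perturbatively, and nearly complete modulation is mapped onto the solvable potential $-1/\sqrt x$ [7]. At a fixed intermediate amplitude neither approximation becomes accurate with increasing order. Here we derive results for positions and widths that hold over the whole range of amplitudes.

We consider

$$a(t)=\bar a\,(1+b\cos\omega t),\qquad \bar a>0,\quad 0<b<1. \tag{1}$$

The radial wave function $u=r\psi$ is free for $r>0$ and obeys $u=-a(t)\,\partial_ru$ at $r=0$. We set $\hbar=\hbar^2/2\mu=\bar a=1$, with $\mu$ the reduced mass, and write $\langle\cdot\rangle$ for the average over a period. The instantaneous dimer then has the mean binding energy $\langle a^{-2}\rangle=(1-b^2)^{-3/2}$.

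At zero collision energy, $u$ consists of the entrance wave $r-a_{\rm s}$, evanescent waves $e^{-\kappa_nr+in\omega t}$, and outgoing waves $e^{i\kappa_nr-in\omega t}$, where $\kappa_n=\sqrt{n\omega}$ and $n\ge1$. Comparing Fourier components in the boundary condition gives the effective scattering length [5,6]

$$a_{\rm s}=1-\frac{b^2}{4}\left[(T-S)^{-1}+(T-iS)^{-1}\right]_{11}. \tag{2}$$

The matrix $T$ has 1 on its diagonal and $b/2$ next to it. The matrix $S$ is diagonal with entries $s_n=1/\kappa_n=\lambda/\sqrt n$, where $\lambda=\omega^{-1/2}$.

Since $T\ge1-b$, the second term in Eq. (2) is regular. Poles occur when there is a Floquet bound state, that is, a square-summable solution of

$$p_n+\frac b2(p_{n+1}+p_{n-1})=s_np_n,\qquad n\ge1,\quad p_0=0. \tag{3}$$

Because $S$ is positive and compact, this happens at a sequence of frequencies $\omega_1>\omega_2>\dots\to0$. Each solution is fixed by $p_1\ne0$, can be chosen real, and decays exponentially. Each $\omega_m$ is therefore a simple pole that depends analytically on $b$, with $\omega_m=1/m$ at $b=0$.

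Two quantities measure the strength of a resonance. The width $\Delta_m$ is defined by $a_{\rm s}\simeq\Delta_m/(\omega_m-\omega)$. The range parameter $R_m$ is defined by the amplitude $f\simeq-1/(R_mk^2+ik)$ at $\omega=\omega_m$ and small momentum $k$, for which the closed channels have $s_n=(n\omega-k^2)^{-1/2}$. First-order perturbation theory in $\omega$ and $k^2$ gives [5,6]

$$\Delta_m=\frac{2\omega_mq_0^2}{M_1},\qquad R_m=\frac{M_3}{2q_0^2},\qquad M_j=\sum_{n\ge1}s_n^jp_n^2,\qquad q_0=\frac{bp_1}{2}. \tag{4}$$

Our first result locates all resonances. For every $m\ge1$ and every $0<b<1$,

$$\boxed{\ \frac{(1-b^2)^{-3/2}}{m}<\omega_m<\frac{(1-b^2)^{-3/2}}{m-1/6}\ } \tag{5}$$

It is convenient to write $\nu_m=\langle a^{-2}\rangle/\omega_m=m-\gamma_m$, so that the claim reads $0<\gamma_m<1/6$.

The proof starts from an identity of hypervirial type [8]. Multiply Eq. (3) by $(n+\lambda\sqrt n)(p_{n+1}-p_{n-1})$ and sum over $n$. Since $(n+\lambda\sqrt n)(1-s_n)=n-\lambda^2$, summation by parts gives, with $J=\sum_np_np_{n+1}$,

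$$-\frac{2J}{b}=2M_0+\sum_{n\ge1}\left[\sqrt{n(n+1)}-\sqrt{n(n-1)}\,\right]s_np_n^2. \tag{6}$$

Multiplying Eq. (3) by $p_n$ instead gives $M_0=M_1-bJ$. The Hellmann–Feynman theorem gives $d\ln\omega_m/db=-2J/M_1$. Eliminating $M_0$ and $J$, we obtain the exact flow equations

$$\frac{d\ln\omega_m}{db}=\frac{b\,(3+\bar\sigma)}{1-b^2},\qquad \frac{d\gamma_m}{db}=\frac{b\,\nu_m\bar\sigma}{1-b^2}. \tag{7}$$

Here $\bar\sigma=\sum_n\sigma_ns_np_n^2/M_1$ is a weighted mean of

$$\sigma_n=\sqrt{n(n+1)}-\sqrt{n(n-1)}-1=\frac1{8n^2}+\frac7{128n^4}+\dots \tag{8}$$

All coefficients of this series are positive, so $0<\sigma_n\le\sigma_1=\sqrt2-1$.

Thus $\gamma_m$ increases strictly with the amplitude, starting from zero. Its supremum is its limit at $b\to1$, where $\nu_m$ tends to a number $\nu_m^*$ determined by the potential $-1/\sqrt x$. The first values are $0.8623$, $1.8514$, and $2.8471$ [5], and the semiclassical estimate is $\nu_m^*\approx m-1/6$ [9]. In End Matter A we prove the strict inequality $\nu_m^*>m-1/6$ for all $m$, which completes the proof of Eq. (5). The lower bound in Eq. (5) is approached as $b\to0$. The constant $1/6$ is approached by taking $b\to1$ and then $m\to\infty$.

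The two known limits are the endpoints of this flow. Inserting the undriven value $\bar\sigma=\sigma_m$ into Eq. (7) reproduces the weak-drive shift of Ref. [6]. Integrating with $\bar\sigma\le\sigma_1$ sharpens Eq. (5) to

$$\max\left\{\nu_m^*,\ m(1-b^2)^{(\sqrt2-1)/2}\right\}\le\nu_m<m. \tag{9}$$

At $b=1/2$ this gives $1.539<\omega_1<1.635$, while the weak- and strong-drive formulas of Ref. [6] give $1.427$ and $1.640$. For large $m$ at this amplitude they give $m\omega_m\to1.375$ and $1.414$, whereas the true limit is $1.540$. Equation (5) also guarantees windows without resonances: there is no pole when the fractional part of $\langle a^{-2}\rangle/\omega$ lies in $[0,5/6]$.

For slow driving the defect itself can be computed. End Matter D shows that

$$\gamma_m=\frac{b^2\omega_m}{16}\left[1+O(\omega_m)\right]. \tag{10}$$

Here and below, error terms refer to $\omega_m\to0$, with constants independent of both $m$ and $b$. By Eq. (5), this regime contains all high orders at any given amplitude.

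We next turn to the strength of the resonances. Equation (4) involves $p_1$, which at high order lies far out in the tail of an oscillating eigenvector. The eigenvector can be eliminated by continuing the drive to imaginary time, where $1/a$ becomes the positive function $\alpha(y)=1/(1+b\cosh y)$. As shown in End Matter B, for all $m$ and $b$,

$$R_m=\sum_{j\ge1}\frac{c_j}{\omega_m^{(j+1)/2}},\qquad c_j=\int_{y_1<\dots<y_j}\frac{\alpha(y_1)\cdots\alpha(y_j)\;d^jy}{\prod_{i<j}\sqrt{\pi(y_{i+1}-y_i)}}. \tag{11}$$

The series converges at every frequency, and its coefficients are positive and independent of $m$. Hence $R_1<R_2<\dots$, so in energy each resonance is strictly narrower than the preceding one.

With $\cosh\eta=1/b$, the first coefficient is $c_1=2\eta\coth\eta>2$. The strong-drive value $R_m=2/\omega_m$ found in Ref. [5] is therefore a strict lower bound at every amplitude.

At low frequency the series can be evaluated asymptotically, with the result (End Matter C)

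$$R_m=\sqrt{\frac{2\pi}{\omega_m}}\,\exp\!\left[2\nu_m(\eta-\tanh\eta)+\frac{\zeta(3/2)}{2\pi}\sqrt{\omega_m}\right]\left[1+O(\omega_m|\ln\omega_m|)\right]. \tag{12}$$

The leading exponent equals $\omega_m^{-1}\int\alpha^2dy$. This is the action of the dimer in imaginary time, as in Keldysh's theory of multiphoton ionization [10]. End Matter D shows that $\Delta_mR_m=[1+O(\omega_m)]/m$. Together with Eq. (10), this gives our closed formula for the widths,

$$\boxed{\ \Delta_m=\frac1m\sqrt{\frac{\omega_m}{2\pi}}\left(\frac{b\,e^{\sqrt{1-b^2}}}{1+\sqrt{1-b^2}}\right)^{2m}e^{-\zeta(3/2)\sqrt{\omega_m}/2\pi}\left[1+O(\omega_m|\ln\omega_m|)\right]\ } \tag{13}$$

The weak-drive widths of Ref. [6] provide an independent check. For $b\to0$ and $m=1,2,3$, their exact values of $\Delta_m/b^{2m}$ are $0.500$, $0.364$, and $0.385$. Equation (13) gives $0.486$, $0.359$, and $0.381$. In this limit it is thus within 3% even for the first resonance. Unlike the perturbative result, it remains asymptotically exact at any amplitude.

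These results concern threshold collisions in the zero-range model with one harmonic. Applying them requires that $(1-b)\bar a$ and $\omega^{-1/2}$ be large compared with the range of the potential. Equations (5), (7), (9), and (11) hold without further restriction, while Eqs. (10), (12), and (13) are asymptotic. For $\omega_m\gtrsim1$ we have an exact expression for $R_m$, but no closed formula for $\Delta_m$.

In summary, the mean binding energy of the dimer fixes every Floquet resonance to within one sixth of a drive quantum, at any amplitude. The deviation grows monotonically between the weak- and strong-drive limits. The range parameters of all resonances lie on a single explicit function of frequency, and its low-frequency behavior gives the widths with both exponent and prefactor.

## End Matter A: The constant 1/6

After the substitution $p_n\to(-1)^np_n$, the numbers $\lambda_m=\omega_m^{-1/2}$ are the min–max values of

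$$\frac{(1-b)\sum_np_n^2+\frac b2\sum_{n\ge0}(p_{n+1}-p_n)^2}{\sum_np_n^2/\sqrt n}.$$

Let $\psi$ interpolate $p_n$ linearly on the grid $x=n/\ell$, with $\ell^2=b/[2(1-b)]$. The Riemann sums for $\int\psi^2$ and $\int\psi^2/\sqrt x$ differ from these integrals by at most $1/\ell$ times the total variation of the integrand. By Hardy's inequality, that variation is $O(\|\psi\|_{H^1}^2)$.

The interpolants become dense in $H_0^1(0,\infty)$ as $b\to1$. Hence $\lambda_m/[(1-b)\sqrt\ell\,]$ tends to the $m$th eigenvalue $c$ of $-\psi''+\psi=c\,\psi/\sqrt x$ with $\psi(0)=0$. Equivalently, $\nu_m\to\nu_m^*=c^2/4$.

For $c=2\sqrt\nu$, the decaying solution is [7]

$$\psi=D_\nu(z)+\sqrt\nu\,D_{\nu-1}(z),\qquad z=2\sqrt x-2\sqrt\nu,$$

where the parabolic cylinder function is [11]

$$D_\nu(z)=\frac{\Gamma(\nu+1)}{2\pi i}\,e^{-z^2/4}\int_{-\infty}^{(0+)}e^{zt-t^2/2}\,t^{-\nu-1}dt.$$

Set $x=0$ and $t=-\sqrt\nu\,w$. For ${\rm Im}\,w\gtrless0$, the integrand of $\psi(0)$ is then a constant times $e^{\pm i\pi\nu}e^{-\nu Z}\xi\,dZ$, where $\xi=1/(w-1)$ and

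$$Z=\int_1^w\frac{(w'-1)^2}{w'}\,dw'=\frac1{\xi^2}\int_0^1\frac{v^2\,dv}{\xi+v}=\int_0^1\frac{(1-v)^2\,dv}{(\xi+v)^3}. \tag{A1}$$

For $Z>0$, let $w_0(Z)>1$ be the real solution, and let $w_1(Z)$ be the solution that leaves the double saddle point $w=1$ at the angle $2\pi/3$. Denote the corresponding values of $\xi$ by $\xi_0$ and $\xi_1$.

If ${\rm Re}\,\xi\ge0>{\rm Im}\,\xi$, the second form in Eq. (A1) has its argument in $(0,3\pi/2)$ and cannot be positive. Thus ${\rm Re}\,\xi_1<0$, that is, ${\rm Re}\,w_1<1$. Moreover, $Z$ is not positive for real $w\le1$. So $w_1$ stays in the upper half plane, and $w_1\sim-\sqrt{2Z}$ for large $Z$.

Deforming the contour onto $w_0$, $w_1$, and their mirror images gives

$$\psi(0)\propto{\rm Im}\left[e^{i\pi\nu}I(\nu)\right],\qquad I(\nu)=\int_0^\infty e^{-\nu Z}(\xi_0-\xi_1)\,dZ. \tag{A2}$$

We claim that $0<\arg(\xi_0-\xi_1)<\pi/6$ for all $Z>0$. This argument is positive and tends to zero as $Z\to\infty$, so it suffices to exclude the value $\pi/6$.

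At that value $\xi_0,\xi_1,\bar\xi_1$ would form an equilateral triangle. They would equal $\tau_j-c_0$, where $c_0$ is real and $\tau_j$ are the three roots of $\tau^3=\varrho^3$ for some $\varrho>0$. The conditions $\xi_0>0>{\rm Re}\,\xi_1$ require $-\varrho/2<c_0<\varrho$. Define

$$G(\tau)=\frac{\tau}{\varrho^3-\tau^3}=\sum_j\frac1{3\tau_j(\tau_j-\tau)}.$$

The three vertices have the same $Z$, and $\sum_j1/\tau_j=0$. The last form in Eq. (A1) and an integration by parts therefore give

$$0=\int_0^1(1-v)^2G''(c_0-v)\,dv=2\int_0^1(1-v)\left[G'(c_0)-G'(c_0-v)\right]dv. \tag{A3}$$

Now $G'=\varrho^{-3}(1+2\chi)/(1-\chi)^2$ with $\chi=\tau^3/\varrho^3$. This function is negative for $\chi<-1/2$ and increasing for $-1/2\le\chi<1$. At $\tau=c_0$ we have $-1/8<\chi<1$, so the last integrand in Eq. (A3) is positive. This contradiction proves the claim.

It follows that $0<\arg I<\pi/6$. By Eq. (A2), each interval $(j-1/6,j)$ with integer $j\ge1$ contains an eigenvalue $\nu^*$. At $\nu=j$, the function $\psi$ is a Gaussian times a polynomial of degree $j$ in $z$. By Sturm's oscillation theorem, at most $j$ eigenvalues then lie below $j$. Hence $m-1/6<\nu_m^*<m$.

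Finally, $\arg(\xi_0-\xi_1)\to\pi/6$ as $Z\to0$. Watson's lemma gives $\arg I\to\pi/6$ for large $\nu$, and so $m-\nu_m^*\to1/6$.

## End Matter B: Exact range parameter

Let $q_n=s_np_n$ for $n\ge1$ and normalize $q_0=bp_1/2=1$. With $\theta=\omega t$, define $p(\theta)=\sum_{n\ge1}p_ne^{in\theta}$ and $q(\theta)=\sum_{n\ge0}q_ne^{in\theta}$. Then Eq. (3) states that $q=ap$, and $p_n=\kappa_nq_n$ holds for all $n\ge0$ with $\kappa_0=0$.

Consider the norm of the bound state with its constant part removed,

$$F(\theta)=\sum_{(n,l)\ne(0,0)}\frac{q_nq_l}{\kappa_n+\kappa_l}\,e^{i(n-l)\theta}.$$

Since $\kappa_n^2-\kappa_l^2=(n-l)\omega$, we have $\omega F'=i(p\bar q-q\bar p)=0$. Thus $F(0)=\langle F\rangle=M_3/2=R_m$.

For $y\le0$, put $P(y)=\sum p_ne^{ny}$ and $Q(y)=\sum q_ne^{ny}$, so that $P=\alpha Q$. We use the integrals

$$\int_0^\infty\frac{e^{-nv}\,dv}{\sqrt{\pi v}}=\frac1{\sqrt n},\qquad \iint_0^\infty\frac{e^{-nv-lv'}\,dv\,dv'}{\sqrt{\pi(v+v')}}=\frac1{\sqrt{nl}\,(\sqrt n+\sqrt l)}.$$

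They turn the relations $q_n=s_np_n$ and $R_m=F(0)$ into

$$Q(y)=1+\lambda\int_{-\infty}^y\frac{\alpha(y')Q(y')\,dy'}{\sqrt{\pi(y-y')}}, \tag{B1}$$

$$R_m=2\lambda^2\int_{-\infty}^0P\,dy+\lambda^3\iint_{-\infty}^0\frac{P(y)P(y')\,dy\,dy'}{\sqrt{\pi|y+y'|}}. \tag{B2}$$

Equation (B1) is an imaginary-time version of the Volterra equation familiar from time-dependent point interactions [12]. Because $\alpha\le2e^y/b$, the $j$th term of its Neumann series is at most $(2\lambda e^y/b)^j/\sqrt{j!}$. The series therefore converges for every $\lambda$ and is the only bounded solution.

Insert this series into Eq. (B2) and reflect $y'\to-y'$. The first term supplies the parts of $c_j$ in which all $y_i$ have the same sign, and the second supplies the rest. This proves Eq. (11).

## End Matter C: Low-frequency limit

In this section $\lambda$ is large, and all constants $C$ are independent of $b$. We change the time variable so that the profile $\alpha$ becomes a pure exponential, for which Eq. (B1) is solvable. For $y\le0$ define

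$$X^2=2\int_{-\infty}^y\alpha^2\,dy',\qquad x=\lambda X=e^\tau,\qquad B=\frac X\alpha,\qquad \varphi=B^{1/2}Q.$$

Then $dy/d\tau=B^2$, and Eq. (B1) becomes

$$\varphi=B^{1/2}+\mathcal K[K]\varphi,\qquad \mathcal K[f]\varphi=\int_0^\infty\frac{dv}{\sqrt{\pi v}}\,f\,xe^{-v}\varphi(xe^{-v}). \tag{C1}$$

Here $K^2=B(\tau)B(\tau-v)/\overline{B^2}$, and the bar denotes the mean over $[\tau-v,\tau]$.

We first expand $K$. Let $\beta=\ln B$ and $\rho=d\ln\alpha/dy=1-\alpha-be^y\alpha$. Then $0\le\rho\le1-\alpha$, which implies $B\ge1$. Differentiation gives

$$\beta_\tau=1-\rho B^2,\qquad \beta_{\tau\tau}=(1-\alpha-\rho^2)B^4-2\rho B^2\beta_\tau.$$

There are two regions.

- For $\alpha\le1/4$ we have $be^y\le\alpha/(1-\alpha)$, so $\rho=1-\alpha+O(\alpha^2)$. From $X^2=2\int\alpha\,d\alpha/\rho$ we get $B=1+\alpha/3+O(\alpha^2)$. Therefore $\beta$, $\beta_\tau$, and $\beta_{\tau\tau}$ all equal $X/3+O(X^2)$.
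- Beyond the point $y_1$ where $\alpha=1/4$, we have $1-\alpha\le6e^{y_1-y}$ and $B^2\le16X^2\le C(1+y-y_1)$. Thus $(1-\alpha)B^4$, $\beta_\tau$, and $\beta_{\tau\tau}$ are bounded.

Up to a term of the order of the squared variation of $\beta$ on the interval, $\ln K$ equals the trapezoidal error $\frac12[\beta(\tau)+\beta(\tau-v)]-\bar\beta$. In the second region we use this only for $v\le1$, and otherwise use $0\le K\le\max B\le CX$. Altogether,

$$B^{1/2}=1+\frac X6+O\!\left(\frac{X^2}{1+X}\right),\qquad K=1+\frac X6\vartheta(v)+O\!\left(\frac{v^2X^2}{1+X}\right), \tag{C2}$$

where $\vartheta=1+e^{-v}-2(1-e^{-v})/v$ lies in $[0,v^2/6]$. In particular, $|K-1|\le CXv^2$.

Next we construct an approximate solution. Let $e_j=x^j/\sqrt{j!}$ and $d_j=\sqrt{j+1}-\sqrt j$. Direct integration gives

$$\mathcal K[1]e_{j-1}=e_j,\qquad \mathcal K[e^{-v}]e_{j-1}=\sqrt{\tfrac j{j+1}}\,e_j,$$

$$\mathcal K[v^2]e_{j-1}=\frac{3e_j}{4j^2},\qquad x\,\mathcal K[\vartheta]e_{j-1}=d_j^3e_{j+1}.$$

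Hence the functions $E=\sum_{j\ge0}e_j$ and $E_1=\frac16\sum_{j\ge1}e_j\sum_{i=0}^{j-1}d_i^3$ satisfy

$$E=1+\mathcal K[1]E,\qquad E_1=\frac x6\bigl(1+\mathcal K[\vartheta]E\bigr)+\mathcal K[1]E_1. \tag{C3}$$

The relation $e_{j+1}=xe_j/\sqrt{j+1}$ and the bound $E\ge1+x$ show that $\sum e_j/\sqrt{j+1}=(E-1)/x$ lies between $E/(1+x)$ and $E/x$. The Cauchy–Schwarz inequality then gives $\sum e_j/(j+1)\ge E/(1+x)^2$. Applying the same relation four times gives $\sum e_j/(j+1)^2\le CE/(1+x)^4$. Consequently,

$$1+\mathcal K[v^2]E\le\frac{CE}{(1+x)^4},\qquad 1+\mathcal K[1-e^{-v}]E\ge\frac E{2(1+x)^2}. \tag{C4}$$

Since $d_i^3=4[(i+1)^{3/2}-i^{3/2}]-3(\sqrt{i+1}+\sqrt i)$, the Euler–Maclaurin formula yields a sum known to Ramanujan,

$$c_*=\frac16\sum_{i\ge0}d_i^3=-\zeta(-1/2)=\frac{\zeta(3/2)}{4\pi}.$$

Its tail beyond $j$ is $O(j^{-1/2})$. Thus $0\le E_1/E\le c_*$ and $E_1/E=c_*+O(1/x)$. By Eqs. (C2)–(C4), the function $E+E_1/\lambda$ solves Eq. (C1) up to a residual of size at most

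$$C\left(\frac{X^2}{1+X}+\frac X\lambda\right)\frac{E}{(1+x)^4}\le2CW,\qquad W=\frac{XE}{\lambda(1+X)(1+x)^3}.$$

To bound the effect of this residual, take $h(x)=\lambda^{-2}\ln[(1+x)/(1+x/\lambda)]$. This function is concave, vanishes at zero, and is at most $\lambda^{-2}\ln\lambda$. Concavity gives $h\ge xh'$ and $h(x)-h(xe^{-v})\ge xh'(x)(1-e^{-v})$. Therefore Eq. (C4) implies, for $\lambda\ge2$,

$$(1-\mathcal K[1])(hE)\ge\frac{xh'E}{2(1+x)^2}\ge\frac W4,\qquad \bigl|\mathcal K[K-1](hE)\bigr|\le C\,\frac{\ln\lambda}{\lambda}\,W.$$

For large $\lambda$ it follows that $(1-\mathcal K[K])(hE)\ge W/8$. Since $\mathcal K[K]$ is a positive Volterra operator, $(1-\mathcal K[K])^{-1}$ preserves inequalities. We conclude that

$$|\varphi-E-E_1/\lambda|\le CE\,\lambda^{-2}\ln\lambda. \tag{C5}$$

It remains to evaluate Eq. (B2). For large $x$ one has $E=(8\pi)^{1/4}x^{1/2}e^{x^2/2}[1+O(x^{-2})]$ [13]. On $-1\le y\le0$ we have $\alpha>1/3$ and $x>\lambda/3$. With $x/B=\lambda\alpha$, Eq. (C5) gives there

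$$P=(8\pi)^{1/4}\lambda^{1/2}\alpha^{3/2}e^{x^2/2+c_*/\lambda}\left[1+O(\lambda^{-2}\ln\lambda)\right].$$

Using $P\,dy=\lambda^{-1}B^{1/2}\varphi\,dx$, we find $\int_{-\infty}^{-1}P\,dy=O(e^{x(-1)^2/2})$. Since $x(0)^2-x(-1)^2\ge2\lambda^2/9$, the region $y<-1$ makes an exponentially small relative contribution. The same holds for the single integral in Eq. (B2).

In the double integral we apply Laplace's method at $y=y'=0$, where $d(x^2/2)/dy=\lambda^2\alpha(0)^2$. This gives

$$R_m=\frac{P(0)^2}{2\alpha(0)^3}\left[1+O(\lambda^{-2}\ln\lambda)\right].$$

Finally, $x(0)^2/2=\lambda^2(\eta-\tanh\eta)\coth^3\eta=\nu_m(\eta-\tanh\eta)$, which proves Eq. (12).

## End Matter D: Moments of the bound state

Let $\omega=\omega_m\le1$, and let $p(\theta)$ and $q(\theta)$ be as in End Matter B. Equation (3) and $s_n\le\sqrt2\,s_{n+1}$ give $M_{j+2}\le C_jM_j$. Together with $M_4^2\le M_3M_5$, this shows that $M_j=O(M_3)$ for each $j\ge3$. Also $q_0^2\le p_1^2\le M_3$.

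For $n\ge2$ we have $s_{n\pm1}/s_n-1=O(1/n)=O(\omega s_n^2)$. By Eq. (3), multiplying the sequence $s_n^lp_n$ by $a$ therefore gives $s_n^{l+1}p_n$ with an error $O(\omega s_n^{l+2})(|p_{n+1}|+|p_{n-1}|)$. Applying this $j$ times yields

$$\langle a^j|q|^2\rangle=M_{j+2}+O(\omega M_3),\qquad j=1,3. \tag{D1}$$

The boundary terms with $n\le j$ are covered by this error, since they are $O(\lambda^{j+2}\max_{l\le2j}p_l^2)=O(\omega M_{j+4})$.

Now let $H(\theta)$ be smooth, real, odd, and periodic, and put $g=a^2H$. We evaluate ${\rm Re}\,\langle\bar p\,(gq'+g'q/4)\rangle$ in two ways. With $p=q/a$, integration by parts gives $-\langle aH'|q|^2\rangle/4$. In Fourier components, $p_n=\kappa_nq_n$ and symmetrization in the two indices give

$$\frac1{8\omega}\sum_{n,l\ge0}ig_{n-l}\,q_nq_l\,(\kappa_n-\kappa_l)^3.$$

Equating the two expressions, we obtain

$$\langle aH'|q|^2\rangle=\frac{\omega^2}2\sum_{(n,l)\ne(0,0)}\frac{(g''')_{n-l}\,q_nq_l}{(\kappa_n+\kappa_l)^3}=O\!\left(\omega^2M_3\max|g'''|\right). \tag{D2}$$

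For the last step, write $(\kappa_n+\kappa_l)^{-3}=\frac12\int_0^\infty r^2e^{-(\kappa_n+\kappa_l)r}dr$. This bounds the part with $n,l\ge1$ by $\max|g'''|\,M_5/8$. The Cauchy–Schwarz inequality bounds the remainder by $2|q_0|\max|g'''|\sqrt{M_8}$.

We use Eq. (D2) twice. For $H'=a^{-2}/\langle a^{-2}\rangle-1$ one has $|H|\le\pi$, and

$$g'''=(a^2)'''H-3(a^2)''+\frac{4a''}{a\langle a^{-2}\rangle}$$

is bounded uniformly in $b$. For $H'=a^2-\langle a^2\rangle$, the function $g$ is a trigonometric polynomial with bounded coefficients. Since $\langle|q|^2/a\rangle=M_1$, Eqs. (D1) and (D2) give

$$M_1=\langle a^{-2}\rangle M_3\,[1+O(\omega)],\qquad M_5=(1+b^2/2)M_3\,[1+O(\omega)]. \tag{D3}$$

By Eq. (4), the first relation means $\Delta_mR_m=[1+O(\omega)]/\nu_m$.

Equation (8) gives $\bar\sigma M_1=\omega^2M_5/8+O(\omega^4M_9)$, and hence $\nu_m\bar\sigma=\omega(2+b^2)[1+O(\omega)]/16$. The two flow equations (7) then imply

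$$\frac{d\gamma_m}{db}=[1+O(\omega_m)]\,\frac d{db}\!\left(\frac{b^2\omega_m}{16}\right).$$

Because $\omega_m$ increases with $b$, integration from $b=0$ proves Eq. (10). Finally, $b^2\eta$ is bounded, so replacing $\nu_m$ by $m$ in Eq. (12) and in $\Delta_mR_m$ costs only a relative error $O(\omega_m)$. This proves Eq. (13).
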